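\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\GK}{\mathrm{GK}}
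\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\ehd}{\overset{\bullet}=}

\title{Lattices, Slopes and Maximal Orders in the Sklyanin Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a 3-dimensional Sklyanin algebra that is not finite over its centre, and let $g$ be its central cubic element. Hipwood, following Rogalski, Sierra and Stafford, described the maximal $S^{(d)}$-orders that are not contained in $\Bbbk+gS$. They come from virtual blowups and are automatically noetherian.

We determine what happens without this hypothesis. The finitely generated maximal $S^{(d)}$-orders are strongly noetherian, and they correspond bijectively to pairs consisting of a rational number in $[0,1)$ and a lattice in an explicit space of formal series. Finite generation cannot be dropped: any graded subalgebra of $\Bbbk+gS$ containing $g$ agrees, up to any prescribed degree, with a non-noetherian maximal order inside $S$. We also decide exactly when a virtual blowup is determined by its divisor, and we exhibit a virtual blowup of $S$ that is not contained in $S$.
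\end{abstract}

\tableofcontents

\section{Introduction}

The Sklyanin algebra is the coordinate ring of the generic noncommutative projective plane, and the maximal orders inside it play the part of normal surfaces birational to that plane. Rogalski asked for their classification \cite[Question~1.3]{Ro}. The answers known so far assume that the order has nontrivial image modulo the central element, and they attach to the order a divisor that need not determine it. This paper deals with both points.

\subsection{First definitions}

An $\mathbb N$-graded $\Bbbk$-algebra $A$ is \textit{connected graded (cg)} if $A_0=\Bbbk$ and each $A_n$ is finite dimensional. Finite generation is not assumed. An \textit{order} in a graded division ring is a graded subalgebra having that ring as its graded quotient ring $Q_\gr$. Orders $A,A'$ are \textit{equivalent} if $aAb\subseteq A'$ and $a'A'b'\subseteq A$ for some nonzero homogeneous $a,b,a',b'$. An order is \textit{maximal} if no equivalent order properly contains it. An order $A\subseteq R$ in $Q_\gr(R)$ is a \textit{maximal $R$-order} if no equivalent order inside $R$ properly contains it.

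\begin{hypothesis}[Standing Assumption]
The field $\Bbbk$ is algebraically closed, of any characteristic. The algebra $S$ is a 3-dimensional Sklyanin algebra with central element $g\in S_3$. Thus $S/gS$ is a twisted homogeneous coordinate ring $B(E,\LL,\sigma)$ of an elliptic curve $E$, with $\deg\LL=3$. The automorphism $\sigma$ has infinite order. A bar denotes reduction modulo $g$.
\end{hypothesis}

The following notation treats all the Veronese rings $S^{(d)}=\bigoplus_n S_{dn}$ together.

\begin{notation}\label{G}
Fix $d\geq1$. Let $T=S^{(3)}$, regraded so that $g\in T_1$, and put
$$(G,\NN,\rho,\gamma,r)=\begin{cases}(S,\LL,\sigma,3,d)&\text{if }3\nmid d,\\ (T,\LL\otimes\LL^\sigma\otimes\LL^{\sigma^2},\sigma^3,1,d/3)&\text{if }3\mid d.\end{cases}$$
Then $\ovl G=B(E,\NN,\rho)$, $g\in G_\gamma$, $S^{(d)}=G^{(r)}$, and $r$ is coprime to $\gamma$. Degrees always refer to the grading of $G$. We set $z=g^r$, the least positive power of $g$ in $S^{(d)}$.
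\end{notation}

Our classification uses two invariants.

\begin{definition}
For homogeneous $x\in g^jG\setminus g^{j+1}G$ put $v(x)=\gamma j$, and put $v(0)=\infty$. The \textit{slope} of an order $U\subseteq S^{(d)}$ is
$$\inf\{v(u)/n\;|\;n\geq1,\ 0\neq u\in U_n\}\in[0,1).$$
For a graded subspace $X$ and a real number $\lambda$ we write
$$X\{\lambda\}=\bigoplus_n\{x\in X_n\;|\;v(x)\geq\lambda n\}.$$
\end{definition}

\begin{definition}\label{lattice}
On each $\rho$-orbit $\bbO\subseteq E$ choose a point $p$ and write $p_i=\rho^{-i}(p)$. A \textit{level} is a family $e=(e_\bbO)$ of nonnegative integers with $\sum e_\bbO<\deg\NN$. So $\sum e_\bbO\leq2$ for $S$ and $\sum e_\bbO\leq8$ for $T$.

Given $e$, let $P_\bbO$ be the space of formal sums $\sum_{i\in\Z}\xi_i\delta_i$, where $\xi_i\in\Bbbk[\eps]/(\eps^{e_\bbO})$ and $\xi_i=0$ for $i\gg0$. It is graded by $i$ modulo $\gamma$. Put $P=\bigoplus P_\bbO$, and let $L_N\subseteq P$ be defined by $\xi_i=0$ for all $i\geq N$ on all orbits. A \textit{lattice of level $e$} is a sum $W=\bigoplus W_\bbO$ of $\Z/\gamma\Z$-graded $\Bbbk[\eps]$-submodules $W_\bbO\subseteq P_\bbO$ such that $L_{-N}\subseteq W\subseteq L_N$ for some $N$. The level is regarded as part of the lattice.
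\end{definition}

Proposition~\ref{action} constructs an action of $G$ on $P$. We write $G(W)$ for the span of the homogeneous $s\in G$ with $sW\subseteq W$.

\subsection{The main results}

\begin{theorem}[Theorem~\ref{main}]\label{main intro}
For every $d\geq1$, the assignment
$$(W,\lambda)\longmapsto G(W)\{\lambda\}\cap S^{(d)}$$
is a bijection from $\{\text{lattices}\}\times(\Q\cap[0,1))$ to the set of finitely generated maximal $S^{(d)}$-orders. All these orders are strongly noetherian. A maximal $S^{(d)}$-order is finitely generated if and only if its slope is attained.
\end{theorem}

The hypothesis $\ovl U\neq\Bbbk$ of the earlier classifications says that the slope of $U$ is attained and equals $0$. Irrational $\lambda$ give maximal $S^{(d)}$-orders that are not noetherian. It is natural to guess that allowing all real $\lambda$ completes the list, but this is far from true.

\begin{theorem}[Lemma~\ref{z}, Theorem~\ref{wild} and Corollary~\ref{dense}]\label{wild intro}
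Every maximal $S^{(d)}$-order contains $z$. Conversely, let $A\subseteq S^{(d)}$ be a graded subalgebra with $z\in A$ and $\ovl A=\Bbbk$, and let $N\geq0$. Then there are maximal orders $U\subseteq S^{(d)}$ in $Q_\gr(S^{(d)})$ which are not finitely generated and satisfy $U_{\leq N}=A_{\leq N}$. They realise $2^{\aleph_0}$ different Hilbert series.
\end{theorem}

Thus, inside $\Bbbk+gS$, the only restriction that maximality imposes in a bounded range of degrees is that $z\in U$.

The bijection in Theorem~\ref{main intro} gives new information for $\lambda=0$ as well. Hipwood asked whether a virtual blowup of $S$ is determined by its divisor, at least when the divisor is effective \cite[Question~5.37]{H}. He also left open whether it must lie in $S$ \cite[Remark~5.41]{H}. The terms are recalled in Section~\ref{background}.

\begin{theorem}[Theorem~\ref{unique} and Example~\ref{outside}]\label{blowup intro}
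Let $\bfx$ be a virtually effective divisor with $\deg\bfx<\deg\NN$. On each orbit write $\bfx|_\bbO=\sum x_ip_i$ and $w_i=\sum_{l\leq i}x_l$.
\begin{enumerate}[(1)]
\item If on some orbit there are $i<j$ with $i\equiv j\pmod\gamma$, $w_i>0$ and $w_j<\deg\bfx|_\bbO$, then $G$ has infinitely many virtual blowups at $\bfx$. Otherwise it has exactly one.
\item In particular, for $k\geq0$ the virtual blowup of $S$ at $p_0+p_k$ is unique if and only if $k\leq3$.
\item There is a virtual blowup of $S$ that is not contained in $S$.
\end{enumerate}
\end{theorem}

We make no attempt to list the maximal orders that are not finitely generated. Also, we prove that virtual blowups of $S$ at points in general position do lie in $S$ (Proposition~\ref{inside}), but we do not give an exact criterion in special position.

\subsection{History and motivation}

Rogalski \cite{Ro} classified the maximal orders in $S$ and $T$ that are generated in degree one. Rogalski, Sierra and Stafford \cite{RSS,RSS2} proved that, when $3\mid d$, a maximal $S^{(d)}$-order with $\ovl U\neq\Bbbk$ is the intersection of $S^{(d)}$ with a virtual blowup. Hipwood proved the same for $3\nmid d$ in \cite[Theorem~6.10]{H}; see also \cite{H2}. Later work of the first three authors concerns overrings and birational transformations \cite{RSS3,RSS4}.

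When $\ovl U=\Bbbk$, the results of \cite[Section~9]{RSS} and \cite[Section~6.2]{H} describe $U$ after regrading. They require either that $U$ is generated in a single degree, or that $U$ is noetherian and may be replaced by a Veronese ring. The slope is implicit in that regrading. For $T$, examples of non-uniqueness and of a virtual blowup outside $T$ appear in \cite[Section~10]{RSS}.

\subsection{The proofs}

Our action of $G$ on $P$ is a concrete form of the local theory of Van den Bergh and Van Gastel \cite{VV}, \cite[Section~5]{VdB}, which underlies the construction of blowups in \cite{RSS2}. We derive it by splitting a completion, as in Zheglov's study of local skew fields \cite{Zh}. The use of lattices is modelled on the work of Cannings and Holland \cite{CH} on the Weyl algebra and on Wilson's adelic Grassmannian \cite{Wi}. The two steps in the $g$-divisible case are that every $g$-divisible order preserves a lattice, and that a lattice can be recovered from its stabiliser.

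To pass to general orders we use minimal sporadic ideals and a bimodule finiteness lemma. These are the tools of \cite[Section~8]{RSS}, applied here to an element of least slope. For Theorem~\ref{wild intro} we adjoin generic elements of rapidly increasing degree. In the relevant degrees they behave like free variables, and this rules out every equivalent overring.

\subsection{Layout}

Section~\ref{background} states the results we quote, and Section~\ref{prelims} constructs the action. Section~\ref{gdiv} treats $g$-divisible orders and counts virtual blowups. Theorems~\ref{main intro} and~\ref{wild intro} are proved in Section~\ref{arbitrary}. Section~\ref{examples} contains examples.

\section{Background}\label{background}

Put $Q=Q_\gr(G)$ and $B=\ovl G=\bigoplus H^0(E,\NN_n)$, where $\NN_n=\NN\otimes\dots\otimes\NN^{\rho^{n-1}}$. The function $v$ extends to a valuation on the homogeneous elements of $Q$. The ring $G_{(g)}=Q\{0\}$ is the graded localisation of $G$ at $gG$, and $\ovl{G_{(g)}}=\Bbbk(E)[t^{\pm1};\rho]$. A graded subspace $X\subseteq G_{(g)}$ is \textit{$g$-divisible} if $X\cap gG_{(g)}=gX$. The \textit{hull} of a graded subspace $X\subseteq Q$ is the $g$-divisible space
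$$\wt X=X[g^{\pm1}]\cap G_{(g)}.$$
It lies in $G$ if $X$ does. If $A\subseteq A'$ are equivalent orders, clearing denominators gives nonzero homogeneous $a,b\in A$ with $aA'b\subseteq A$. If moreover $A\subseteq G_{(g)}$, then $a\wt{A'}b\subseteq\wt A$.

We write $\ehd$ for equality in all large degrees. For a divisor $\bfx$ put $\bfx^\rho=\rho^{-1}(\bfx)$ and $[\bfx]_n=\bfx+\dots+\bfx^{\rho^{n-1}}$. The divisor is \textit{virtually effective} if $[\bfx]_n$ is effective for $n\gg0$. Equivalently, the partial sums of Theorem~\ref{blowup intro} satisfy $0\leq w_i\leq\deg\bfx|_\bbO$ on every orbit \cite[Lemma~5.21]{H}.

The next theorem is due to Rogalski, Sierra and Stafford for $G=T$ and to Hipwood for $G=S$.

\begin{theorem}\label{known}
Let $H\subseteq G$ be a $g$-divisible order in $Q$.
\begin{enumerate}[(1)]
\item $H$ is strongly noetherian, and every nonzero ideal of $\ovl H$ has finite codimension.
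\item There are divisors $\bfx,\bfy$ with $\ovl H_n=H^0(E,\NN_n(-\bfy-[\bfx]_n))$ for $n\gg0$. The numbers $\deg\bfx|_\bbO$ form a level, which we call the \emph{level of $H$}.
\item Two such orders are equivalent if and only if they have the same level.
\item Every nonzero graded ideal of $H$ is $g^nI$ for an ideal $I$ with $\GK(H/I)\leq1$. The ring $H[g^{-1}]$ has a least nonzero graded ideal.
\item If $0\neq x\in B_m$ with $m>0$, then $B$ is a noetherian $(\Bbbk[x],\Bbbk[x])$-bimodule.
\item Suppose $H$ is a maximal $G$-order. Then there is a unique maximal order $F$ containing and equivalent to $H$. It is a $g$-divisible cg subalgebra of $G_{(g)}$ with $F\cap G=H$, and it has an ideal $K\subseteq H$ with $\GK(F/K)\leq1$. The divisor $\bfx$ is virtually effective, and $\ovl H\ehd\ovl F\ehd B(E,\NN(-\bfx),\rho)$.
\end{enumerate}
\end{theorem}

The algebras $F$ arising in (6) are the \textit{virtual blowups of $G$ at $\bfx$}.

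For (1) see \cite[2.7, 2.9, 2.10]{RSS} and \cite[3.17, 3.18]{H}. For (2) and (3) see \cite[Section~5]{RSS} and \cite[5.1, 5.2, 5.6 and the proof of 5.35]{H}. Part (4) is \cite[2.15]{RSS} and \cite[3.19]{H} together with the existence of minimal sporadic ideals, for which see \cite[8.4]{RSS}, \cite[8.8]{RSS2} and \cite[6.5]{H}. Part (5) is \cite[8.6]{RSS}. Part (6) is \cite[6.6, 7.4]{RSS} and \cite[5.8, 5.26]{H}.

We also use the fact that a cg domain is strongly noetherian if and only if a given Veronese ring of it is \cite[Lemma~3.31]{H}.

\section{Preliminary results}\label{prelims}

\subsection{An action by formal difference operators}

The automorphism $\rho$ is translation by a point of infinite order. Distinct torsion points therefore lie in distinct orbits, so there are infinitely many orbits. By the group law on $E$, it follows that
\begin{equation}\label{avoid}
\begin{gathered}
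\text{given finitely many orbits, each divisor class of degree at least 2}\\
\text{contains an effective divisor that avoids them.}
\end{gathered}
\end{equation}

Fix an orbit $\bbO$ and choose $t\in B_1$ with no zeros on $\bbO$. Let $\cA\subseteq\Bbbk(E)$ be the ring of functions with no poles on $\bbO$, so that $B\subseteq\cA[t^{\pm1};\rho]$. Fix a local parameter $\eps$ at the origin of $E$ and translate it to every point. If $b=ft^m$ and $f$ is regular at $p_i$, let $b(p_i)\in\Bbbk[[\eps]]$ be the Taylor series of $f$ at $p_i$. Then $(bb')(p_i)=b(p_i)b'(p_{i-m})$.

\begin{prop}\label{action}
There is a homomorphism $s\mapsto(s_{ij})$ from $G$ to the algebra of $\Z\times\Z$ matrices over $\Bbbk[[\eps]]$ that vanish for $i-j\gg0$. It sends $g$ to the identity, and for $s\in G_n$ it satisfies
$$s_{ij}=0\ \text{ unless }\ i-j\in\{n,n-\gamma,n-2\gamma,\dots\},\qquad s_{i,i-n}=\ovl s(p_i).$$
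\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of homogeneous elements of $G$ whose images have no zeros on $\bbO$. These images are units of $\cA[t^{\pm1};\rho]$. By \eqref{avoid}, for each homogeneous $b\in\cA[t^{\pm1};\rho]$ there is $c\in\mathcal C$ with $\ovl cb\in B$. Hence $\cA[t^{\pm1};\rho]$ is the localisation of $B$ at $\ovl{\mathcal C}$.

Let $\Lambda'\subseteq G_{(g)}$ be generated by $G$ and the inverses of the elements of $\mathcal C$. The universal property of localisation gives surjections $\cA[t^{\pm1};\rho]\to\Lambda'/g\Lambda'\to\cA[t^{\pm1};\rho]$ whose composite is the identity. So both are isomorphisms. Let $\Lambda$ be the $g$-adic completion of $\Lambda'$, taken degree by degree. The $l$th layer of the $g$-adic filtration of $\Lambda_n$ is then $\cA t^{n-\gamma l}$.

Choose points $q,q'\notin\bbO$ whose sum in the group law is outside the orbit $\bbO+\bbO$. Let $f\in\cA$ have polar divisor $q+q'$. The two points of any fibre of $f$ have the same sum as $q$ and $q'$, so $f$ is injective on $\bbO$. Thus $f^{\rho^i}-f^{\rho^j}$ is a unit of $\cA$ whenever $i\neq j$.

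Fix a lift $\phi\in\Lambda_0$ of $f$, and let $\psi\in\Lambda_0$ be any lift of $f^{\rho^n}$. The map $y\mapsto y\phi-\psi y$ acts on the $l$th layer of $\Lambda_n$ as multiplication by $f^{\rho^{n-\gamma l}}-f^{\rho^n}$. This is zero for $l=0$ and a unit for $l>0$. By completeness,
\begin{equation}\label{lift}
\text{each element of $\cA t^n$ has a unique lift $y\in\Lambda_n$ with $y\phi=\psi y$.}
\end{equation}
With $n=0$ and $\psi=\phi$, this lifts $\cA$ to a subring of $\Lambda_0$, say by $h\mapsto\dot h$. With $n=1$ and $\psi$ the lift of $f^\rho$ in this subring, it gives a lift $\dot t$ of $t$, which is a unit by completeness. The uniqueness in \eqref{lift} shows that the relation $th=h^\rho t$ also holds for the lifts.

Every $s\in G_n$ now has a unique expansion $s=\sum_{l\geq0}\dot h_l\,\dot t^{\,n-\gamma l}g^l$ with $h_l\in\cA$. Put $s_{ij}=h_l(p_i)$ if $i-j=n-\gamma l$, and $s_{ij}=0$ otherwise. The lifted relation shows that this is multiplicative.
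\end{proof}

We fix one such homomorphism for each orbit. For any level, $G$ then acts on $P$ by $(s\xi)_i=\sum_js_{ij}\xi_j$. For lattices $W,W'$ of the same level, let $G(W,W')$ be the span of the homogeneous $s$ with $sW\subseteq W'$. This space is $g$-divisible, because $g$ acts as the identity. Clearly $G(W',W'')G(W,W')\subseteq G(W,W'')$.

\subsection{Standard lattices}

\begin{lemma}\label{standard}
Fix a level $e$ and $N\in\Z$. Put $L=L_N$, $R=G(L)$ and $\bfd=\sum_\bbO e_\bbO p_N$.
\begin{enumerate}[(1)]
\item Let $\varphi:L\to P/L$ be a $\Bbbk[\eps]$-linear map which respects the orbits, is homogeneous for the $\Z/\gamma\Z$-grading, and vanishes on some $L_{N'}$. Then $\varphi$ is induced by a homogeneous element of $G$.
\item $\ovl R=B(E,\NN(-\bfd),\rho)$.
\item For lattices $W,W'$ of level $e$ we have $G(W,W')\neq0$. The algebra $G(W)$ is a $g$-divisible order of level $e$.
\item Every nonzero graded ideal $I$ of $R$ contains an element $s$ such that $sL=L$ and $s\xi\notin L$ for all $\xi\in P\setminus L$.
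\end{enumerate}
\end{lemma}

\begin{proof}
(1), (2). The map $L\to P/L$ induced by $s$ is recorded by the entries $s_{ij}$ modulo $\eps^{e_\bbO}$ with $i\geq N>j$. Call these entries, taken over all orbits, the \textit{corner} of $s$. For $s\in G_n$ with $n\geq1$, the part of the corner on the diagonal $i-j=n$ is the restriction of $\ovl s$ to the divisor $[\bfd]_n$. Since $\NN_n(-[\bfd]_n)$ has positive degree, this restriction map is surjective. Its kernel in $B_n$ is $H^0(E,\NN_n(-[\bfd]_n))$.

Multiplication by $g$ does not change corners. So, by induction on $n$, every corner supported on the diagonals $n,n-\gamma,\dots$ comes from $G_n$. This proves (1). If $\ovl s\in H^0(E,\NN_n(-[\bfd]_n))$, then the corner of $s$ can be cancelled by an element of $gG_{n-\gamma}$. This proves (2).

(3). By (2), $\dim R_n$ grows quadratically. For fixed $N'>N$, the requirement $sL_{N'}\subseteq L_N$ imposes only $O(n)$ linear conditions on $s\in R_n$. Hence $G(L_{N'},L_N)\neq0$ for all $N,N'$, and so $G(W,W')\neq0$.

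Suppose $L_N\subseteq W\subseteq L_{N'}$ and $s\in G_m$. If $0\neq a\in G(L_{N'+m},L_N)$ is homogeneous, then both $a$ and $as$ lie in $G(W)$. So $G(W)$ is an order. The inclusions $G(W,W')G(W)G(W',W)\subseteq G(W')$ show that all these orders are equivalent to $R$. Their level is $e$ by (2) and Theorem~\ref{known}(3).

(4). The hull $\wt I$ is an ideal of $R$ with nonzero image in $\ovl R$. That image contains $\ovl R_n$ for $n\gg0$. By \eqref{avoid} we can choose $s\in\wt I_n$ so that $\ovl s$, as a section of $\NN_n(-[\bfd]_n)$, has no zeros on the orbits with $e_\bbO>0$. Then $s_{j+n,j}$ is a unit if $j<N-n$ or $j\geq N$.

The first case gives $sL_{N-n}=L_N$, by solving for coefficients in decreasing order of index. The second shows, on looking at the highest term, that $s\xi\notin L$ when $\xi\notin L$. Finally multiply $s$ by a power of $g$ to move it into $I$.
\end{proof}

\section{Classifying $g$-divisible maximal orders}\label{gdiv}

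\subsection{Orders and lattices}

\begin{prop}\label{exists}
A $g$-divisible order $H\subseteq G$ of level $e$ is contained in $G(W)$ for some lattice $W$ of level $e$.
\end{prop}

\begin{proof}
We may work on one orbit, write $e$ for $e_\bbO$, and assume $e>0$. Matrix entries are read modulo $\eps^e$. Take $\bfx,\bfy$ as in Theorem~\ref{known}(2) and put $\FF_n=\NN_n(-\bfy-[\bfx]_n)$. Choose $N>0$ such that $\bfx|_\bbO$ and $\bfy|_\bbO$ are supported on $\{p_l\,|\,|l|<N\}$, and such that $\ovl H_n=H^0(E,\FF_n)$ and $\deg\FF_n>2e$ for $n\geq2N$. We claim that
\begin{equation}\label{corner}
h_{ij}=0\quad\text{for all homogeneous $h\in H$, all $i\geq N$ and all $j\leq-N$.}
\end{equation}
Given this, $W=HL_{-N}$ lies between $L_{-N}$ and $L_N$, and is the required lattice.

Suppose \eqref{corner} fails. Choose a counterexample $(h,i,j)$, with $h\in H_n$, whose \textit{defect} $\kappa=n-(i-j)\geq0$ is least. Note that $n\geq2N$. If $\kappa=0$, then $\bfy+[\bfx]_n$ has multiplicity $e$ at $p_i$, and so $h_{ij}=\ovl h(p_i)=0$. Hence $\kappa>0$.

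All entries of defect less than $\kappa$ in the range of \eqref{corner} vanish. As $H$ is $g$-divisible, an entry of defect $\kappa$ in this range depends only on the image of the element in $\ovl H$. The same vanishing leaves a single term in each of the following matrix products, where $u\in H_n$ and $a\in H_m$:
\begin{equation}\label{products}
(au)_{i+m,j}=\ovl a(p_{i+m})\,u_{ij},\qquad (ua)_{i,j-m}=u_{ij}\,\ovl a(p_j).
\end{equation}
Both entries have defect $\kappa$. Note also that $\bfy+[\bfx]_m$ has multiplicity zero at $p_{i+m}$ and at $p_j$.

Suppose $\ovl u$ vanishes to order at least $e$ at $p_i$, as a section of $\FF_n$. Choose $u'\in H_n$ such that $\ovl{u'}$ generates $\FF_n$ at $p_i$. Then $\ovl u=f\ovl{u'}$, where $f\in\Bbbk(E)$ vanishes to order at least $e$ at $p_i$. For $m\gg0$, Riemann--Roch provides $a,b\in H_m$ such that $\ovl a(p_{i+m})$ is a unit and $\ovl af=\ovl b$. Now $\ovl{au}=\ovl{bu'}$ and $\ovl b(p_{i+m})=0$. The first formula in \eqref{products} gives $u_{ij}=0$.

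Suppose instead that $\ovl u$ vanishes to order at least $e$ at $p_{j+n}=p_{i+\kappa}$. In the same way write $\ovl u=\ovl{u'}f$, where $f$ vanishes to order at least $e$ at $p_j$. Choose $a,b\in H_m$ such that $\ovl a(p_j)$ is a unit and $f\ovl a=\ovl b$. Then $\ovl{ua}=\ovl{u'b}$, and the second formula gives $u_{ij}=0$.

Since $p_i\neq p_{i+\kappa}$ and $\deg\FF_n>2e$, the section $\ovl h$ is a sum of two sections, one of each kind. So $h_{ij}=0$, a contradiction.
\end{proof}

\begin{prop}\label{rigid}
If $W,W'$ are lattices of the same level and $G(W)\subseteq G(W')$, then $W=W'$.
\end{prop}

\begin{proof}
First take $L=L_N\subseteq W\cap W'$. Let $\xi\in W_\bbO$ be homogeneous. Apply Lemma~\ref{standard}(1) to the map that multiplies $\xi$ by the coefficient of $\delta_{N-1}$ on $\bbO$. We obtain $s\in G(L,W)$ with $\xi\in sL+L$. Since $1\in G(L,W)$, this proves $G(L,W)L=W$.

The product $I=G(W+W',L)\,G(L,W')$ is a nonzero graded ideal of $G(L)$, so $IL=L$ by Lemma~\ref{standard}(4). Also $G(L,W)G(W+W',L)\subseteq G(W)\subseteq G(W')$. Therefore
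$$W'\supseteq G(L,W)\,G(W+W',L)\,W'\supseteq G(L,W)\,IL=W.$$

Now take $L=L_N\supseteq W'$. This time $I=G(W',L)\,G(L,W)$ is a nonzero graded ideal of $G(L)$. Since $G(L,W)G(W,L)\subseteq G(W')$, we have $I\,G(W,L)W'\subseteq L$. Lemma~\ref{standard}(4) gives $G(W,L)W'\subseteq L$.

Suppose that some homogeneous $\xi\in W'_\bbO$ is not in $W$. The ring $\Bbbk[\eps]/(\eps^{e_\bbO})$ is self-injective. So there is a homogeneous $\Bbbk[\eps]$-linear map from $L/W$ to the submodule $\Bbbk[\eps]\delta_N$ of $P_\bbO$ which is nonzero on $\xi$ and zero on the other orbits. By Lemma~\ref{standard}(1) it is induced by some $s\in G(W,L)$. Then $s\xi\notin L$, a contradiction.
\end{proof}

\begin{theorem}\label{gdiv thm}
The map $W\mapsto G(W)$ is a bijection from lattices to $g$-divisible maximal $G$-orders.
\end{theorem}

\begin{proof}
Suppose $G(W)\subseteq A\subseteq G$ with $A$ equivalent to $G(W)$. Then $\wt A$ is also equivalent to $G(W)$, and so has the same level. By Proposition~\ref{exists}, $\wt A\subseteq G(W')$ for a lattice $W'$ of that level. Proposition~\ref{rigid} gives $W'=W$, so $A=G(W)$.

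Conversely, a $g$-divisible maximal $G$-order lies in some $G(W)$ of the same level. The two are equivalent by Theorem~\ref{known}(3), and hence equal. Finally, $G(W)$ determines the level of $W$, and then determines $W$ by Proposition~\ref{rigid}.
\end{proof}

\subsection{Counting virtual blowups}

Let $F(W)$ be the virtual blowup with $F(W)\cap G=G(W)$. Fix an orbit. The coefficients of $\delta_i$ in the elements of $W_\bbO\cap L_{i+1}$ form an ideal $(\eps^{w_i})$ of $\Bbbk[\eps]/(\eps^{e_\bbO})$, with $0\leq w_i\leq e_\bbO$. We have $w_i=0$ for $i\ll0$ and $w_i=e_\bbO$ for $i\gg0$. Put
$$\bfx_W=\sum_\bbO\sum_i(w_i-w_{i-1})p_i.$$

\begin{theorem}\label{unique}
Let $\bfx$ be virtually effective with $\deg\bfx<\deg\NN$. Then $W\mapsto F(W)$ is a bijection from the lattices with $\bfx_W=\bfx$ to the virtual blowups of $G$ at $\bfx$. Moreover, parts (1) and (2) of Theorem~\ref{blowup intro} hold.
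\end{theorem}

\begin{proof}
If $s\in G(W)_n$, then comparing highest terms gives $\ovl s(p_i)\eps^{w_{i-n}}\in(\eps^{w_i})$. The multiplicity of $[\bfx_W]_n$ at $p_i$ is $w_i-w_{i-n}$. Hence $\ovl{G(W)}_n\subseteq H^0(E,\NN_n(-[\bfx_W]_n))$. By Theorem~\ref{known}(6), both sides have dimension $n(\deg\NN-\sum e_\bbO)$ for $n\gg0$. So $F(W)$ is a virtual blowup at $\bfx_W$. The divisor of a virtual blowup is determined by its image modulo $g$, and the first assertion now follows from Theorem~\ref{gdiv thm}.

It remains to count the lattices with prescribed $w_i$, one orbit at a time. Write $e=e_\bbO$ and take $N\gg0$. The lattice generated by $L_{-N}$ and all the $\eps^{w_l}\delta_l$ is one solution. Any solution $W$ is generated by some $L_{-N}$ and by homogeneous elements with highest terms $\eps^{w_j}\delta_j$, for those $j$ with $w_j<e$.

Suppose there is no pair as in Theorem~\ref{blowup intro}(1). If $w_j<e$, then $w_i=0$ for all $i<j$ congruent to $j$ modulo $\gamma$. By induction all these $\delta_i$ lie in $W$, and so $\eps^{w_j}\delta_j\in W$. Thus the solution is unique.

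Suppose there is such a pair $i<j$. For $\alpha\in\Bbbk$, let $W_\alpha$ be generated by $L_{-N}$, the $\eps^{w_l}\delta_l$ with $l\neq j$, and
$$\eta=\eps^{w_j}\delta_j+\alpha\eps^{w_i-1}\delta_i.$$
A multiple of $\eta$ with no $\delta_j$ term is a multiple of $\eps^{w_i}\delta_i$, because $w_j<e$. So $W_\alpha$ is a solution. The $W_\alpha$ are distinct, since none contains $\eps^{w_i-1}\delta_i$.

For $G=S$ and $\bfx=p_0+p_k$ we have $e=2$, and $w_i$ equals $0$, $1$ or $2$ according as $i<0$, $0\leq i<k$ or $i\geq k$. A pair exists exactly when $k\geq4$.
\end{proof}

\section{Classifying arbitrary maximal orders}\label{arbitrary}

\subsection{The main classification}

Since $r$ is coprime to $\gamma$, each homogeneous element of $Q$ can be moved into $Q^{(r)}$ by arbitrarily large powers of $g$. So the hull of an order $U$ in $Q^{(r)}$ is a $g$-divisible order in $Q$. We also have $U[g]^{(r)}=U[z]$ and $U[g^{\pm1}]^{(r)}=U[z^{\pm1}]$.

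\begin{lemma}\label{truncate}
Let $H\subseteq G_{(g)}$ be a $g$-divisible order in $Q$, let $\lambda\in[0,1)$, and put $U=H\{\lambda\}^{(r)}$.
\begin{enumerate}[(1)]
\item $U$ is an order in $Q^{(r)}$ with hull $H$.
\item If $H'\supseteq H$ is an equivalent order, then $H'\{\lambda\}^{(r)}$ is equivalent to $U$. It equals $U$ only if $H'=H$.
\item If $U'\supseteq U$ is an equivalent order, then $\wt{U'}$ is equivalent to $H$, and $U'\subseteq\wt{U'}\{\lambda\}^{(r)}$.
\item $U$ is a maximal order if and only if $H$ is. If $H\subseteq G$, then $U$ is a maximal $G^{(r)}$-order if and only if $H$ is a maximal $G$-order.
\end{enumerate}
\end{lemma}

\begin{proof}
As $v(g)>\lambda\deg g$, for homogeneous $h\in H$ we have $g^jh\in U$ whenever $j$ is large and $r$ divides $\deg(g^jh)$. This gives (1).

For any $\mu$, the function $v-\mu\deg$ is additive on products of nonzero homogeneous elements. So if $ay^nb\in Q\{\mu\}$ for all $n$, with $a,b$ fixed, nonzero and homogeneous, then the homogeneous element $y$ lies in $Q\{\mu\}$. Taking $\mu=0$ and $\mu=\lambda$ shows that $H'\subseteq G_{(g)}$ in (2), and that $U'\subseteq G_{(g)}\{\lambda\}$ in (3). Part (3) follows, since passing to hulls preserves equivalence.

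For (2), choose $a,b\in H$ with $aH'b\subseteq H$, and multiply them by powers of $g$ so that $a,b\in U$. Then $aH'\{\lambda\}^{(r)}b\subseteq U$. If $H'\{\lambda\}^{(r)}=U$, then each homogeneous $y\in H'$ has $g^jy\in H$ for some $j$, and so $y\in H$. Part (4) follows from (2) and (3).
\end{proof}

\begin{lemma}\label{z}
Every order $U\subseteq G^{(r)}$ in $Q^{(r)}$ is equivalent to $U[z]$. In particular, every maximal $G^{(r)}$-order contains $z$.
\end{lemma}

\begin{proof}
By Theorem~\ref{known}(1),(4), the ring $\Gamma=U[g^{\pm1}]=\wt U[g^{-1}]$ is noetherian and has a least nonzero graded ideal $J$. Write $J=\sum_{i=1}^kx_i\Gamma$ with the $x_i$ homogeneous, and choose $N>\max_{i,j}(\deg x_i-\deg x_j)$. Since $U_{\geq N}[g^{\pm1}]$ is a nonzero ideal of $\Gamma$, minimality gives
$$J=J\,U_{\geq N}[g^{\pm1}]=\sum_jx_jU_{\geq N}[g^{\pm1}].$$
Comparing degrees, we find $x_i\in\sum_j\sum_{l<0}x_jg^lU$ for each $i$. So for large $m$ the finitely generated right $U$-module $M=\sum_j\sum_{0\leq l<m}x_jg^lU$ satisfies $gM\subseteq M$.

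Its summand $M^{(r)}$ is nonzero and finitely generated, so $aM^{(r)}\subseteq U$ for some nonzero homogeneous $a\in U$. For any nonzero homogeneous $x\in M^{(r)}$ we get $axU[z]\subseteq U$.
\end{proof}

\begin{lemma}\label{attained}
Let $U\subseteq G^{(r)}$ be an order in $Q^{(r)}$ that contains $z$, and put $H=\wt U$. If the slope $\lambda$ of $U$ is attained, then $z^cH\{\lambda\}^{(r)}\subseteq U\subseteq H\{\lambda\}^{(r)}$ for some $c\geq0$.
\end{lemma}

\begin{proof}
The second inclusion is clear. Let $u=g^jx\in U$ attain the slope, where $x\in H_m$ and $\ovl x\neq0$. Then $\lambda=\gamma j/(\gamma j+m)$, and $m>0$ because $\lambda<1$.

By Theorem~\ref{known}(5), the images of finitely many homogeneous $y_l\in H$ generate $\ovl H$ as a $\Bbbk[\ovl x]$-bimodule. By $g$-divisibility and induction on degree, $g^iH$ is spanned by the elements $g^sx^ay_lx^b$ with $s\geq i$. Hence $H\{\lambda\}^{(r)}$ is spanned by such elements that have degree $n\in r\Z$ and satisfy $\gamma s\geq\lambda n$.

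For these we have $\gamma s\geq\lambda(\gamma s+(a+b)m)$, which rearranges to $s\geq j(a+b)$. Choose $c$ with $z^cy_l\in U[g]$ for all $l$. Then
$$z^cg^sx^ay_lx^b=g^{s-j(a+b)}\,u^a(z^cy_l)u^b\in U[g]^{(r)}=U[z]=U.$$
This proves the first inclusion.
\end{proof}

\begin{theorem}\label{main}
\begin{enumerate}[(1)]
\item For each lattice $W$ and each real $\lambda\in[0,1)$, the algebra $G(W)\{\lambda\}^{(r)}$ is a maximal $S^{(d)}$-order of slope $\lambda$. It determines the pair $(W,\lambda)$. The unique maximal order containing it and equivalent to it is $F(W)\{\lambda\}^{(r)}$.
\item For an arbitrary maximal $S^{(d)}$-order $U$, the following are equivalent:
\begin{enumerate}[(a)]
\item $U$ is strongly noetherian;
\item $U$ is left or right noetherian;
\item $U$ is finitely generated;
\item the slope of $U$ is attained;
\item $U=G(W)\{\lambda\}^{(r)}$ for a lattice $W$ and a rational $\lambda\in[0,1)$.
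\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Maximality follows from Theorem~\ref{gdiv thm} and Lemma~\ref{truncate}(4). Since $\ovl{G(W)}_m\neq0$ for $m\gg0$, the least value of $v$ on $G(W)\{\lambda\}_n$ is $\gamma\lceil\lambda n/\gamma\rceil$ for $n\gg0$. So the slope is $\lambda$. The hull is $G(W)$, which determines $W$.

By Lemma~\ref{truncate}(2),(4), $F(W)\{\lambda\}^{(r)}$ is an equivalent maximal order. If $U'$ is another such overring, then $U'=\wt{U'}\{\lambda\}^{(r)}$ by Lemma~\ref{truncate}(2),(3). So $\wt{U'}$ is a maximal order containing and equivalent to $G(W)$, and must be $F(W)$.

(2). The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) hold for all cg algebras. If $U$ has finitely many homogeneous generators, then one of them attains the slope, so (c)$\Rightarrow$(d).

Assume (d). Lemmas~\ref{z} and~\ref{attained} and the maximality of $U$ give $U=\wt U\{\lambda\}^{(r)}$, with $\lambda$ rational. By Lemma~\ref{truncate}(4), $\wt U$ is a maximal $G$-order. Theorem~\ref{gdiv thm} now gives (e).

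Assume (e). Choose a positive $n\in r\Z$ such that $\lambda n=\gamma j$ for an integer $j$. Then $U_{in}=g^{ij}G(W)_{i(n-\gamma j)}$ for all $i\geq0$. So $U^{(n)}\cong G(W)^{(n-\gamma j)}$, which is strongly noetherian. Hence (a) holds.
\end{proof}

The next consequence extends Hipwood's partial answer to \cite[Question~9.4]{RSS}.

\begin{cor}
Let $U$ be a finitely generated maximal $S^{(d)}$-order and let $n\geq1$. Then $U\cap S^{(nd)}$ is a maximal $S^{(nd)}$-order. It is a maximal order if $U$ is.
\end{cor}

\begin{proof}
Write $U=H\{\lambda\}\cap S^{(d)}$ with $H=G(W)$. If $d$ and $nd$ give the same $G$ in Notation~\ref{G}, apply Lemma~\ref{truncate}(4). Otherwise apply it to the $g$-divisible order $H\cap T$. By \cite[Corollary~6.12]{H} this is a maximal $T$-order, and it is a maximal order if $H$ is.
\end{proof}

\subsection{Orders whose slope is not attained}

Put $Q'=Q^{(r)}$, $D=Q_0$ and $Z=\Bbbk[z^{\pm1}]$. We first note that the centraliser of $D$ in $Q'$ is $Z$. Indeed, let $y\in Q$ be homogeneous, commute with $D$, and have $v(y)=0$. Then $\ovl y$ commutes with $\Bbbk(E)$, so $\deg y=0$. As $G_\gamma\subseteq gD$, the function $\ovl y$ is $\rho^\gamma$-invariant, and so is a scalar $\alpha$. If $y\neq\alpha$, dividing $y-\alpha$ by a power of $g$ would give another such element of nonzero degree. So $y=\alpha$, and the centraliser of $D$ in $Q$ is $\Bbbk[g^{\pm1}]$.

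We let $Q'\otimes_ZQ'$ act on $Q$ by $(y\otimes q)(x)=yxq$. The next lemma finds elements on which there is only a bounded amount of cancellation.

\begin{lemma}\label{generic}
Let $H\subseteq G$ be a $g$-divisible order, let $\mu\in[0,1)$, and let $\Theta$ be a finite dimensional graded subspace of $Q'\otimes_ZQ'$. There is a constant $C$ with the following property. For every large $n$, some $x\in H\{\mu\}_n$ satisfies $v(\theta(x))\leq\mu n+C$ for all nonzero homogeneous $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Choose homogeneous $y_1,\dots,y_m\in Q'$, linearly independent over $Z$, and a finite dimensional graded space $X\subseteq Q'$, such that $\Theta\subseteq\bigoplus y_j\otimes X$. The $(Q',D)$-bimodule $Q'$ is graded simple, with endomorphism ring $Z$. So $(y_1,\dots,y_m)$ generates the bimodule $(Q')^m$, with suitably shifted grading: by semisimplicity, a proper graded subbimodule is killed by a nonzero $Z$-linear relation.

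Clearing right denominators, we obtain $\ell\geq0$, a nonzero $b\in H_\ell$, finitely many $b_{il}\in H_\ell$, and homogeneous $a_{il}\in Q'$, such that $\sum_la_{il}y_jb_{il}$ equals $b$ if $i=j$ and $0$ otherwise. For $\theta=\sum y_j\otimes q_j$ and $u\in Q$, this gives
$$\sum_la_{il}\,\theta(b_{il}u)=buq_i.$$
The valuation $v$ takes finitely many values on the nonzero homogeneous elements of $X$. So there is an integer $C_0\geq0$ such that
\begin{equation}\label{bounded}
\Big|\min_{i,l}v(\theta(b_{il}u))-v(u)\Big|\leq C_0
\end{equation}
for all nonzero homogeneous $\theta\in\Theta$ and $u\in Q$.

Let $k=\dim\Theta$. For $1\leq s\leq k$ put $j_s=\lceil\mu n/\gamma\rceil+s(2C_0+1)$. Since $\mu<1$ and $\ovl H$ is nonzero in all large degrees, for large $n$ there are $u_s\in H_{n-\ell}$ with $v(u_s)=\gamma j_s$. All the $b_{il}u_s$ lie in $H\{\mu\}_n$. Put $C=C_0+\gamma+\gamma k(2C_0+1)$. By \eqref{bounded}, each nonzero $\theta\in\Theta_a$ takes values on $H\{\mu\}_n$ with $k$ distinct valuations, all at most $\mu n+C$. So the induced linear map
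$$\theta:H\{\mu\}_n\longrightarrow Q_{n+a}/\{y\in Q_{n+a}\;|\;v(y)>\mu n+C\}$$
has rank at least $k$.

We finish with a standard argument on locally dependent operators; see \cite{BS}. Working with these induced maps, choose $x$ so that $\dim\Theta_a(x)$ is largest. Suppose $\theta(x)=0$ for some nonzero $\theta\in\Theta_a$. Then $\dim\Theta_a(x)<k$, so $\theta(x')\notin\Theta_a(x)$ for some $x'$. For general $\alpha\in\Bbbk$ the space $\Theta_a(x+\alpha x')$ then has larger dimension, a contradiction. So $\theta\mapsto\theta(x)$ is injective on $\Theta_a$ for $x$ in a nonempty open set. Intersect these open sets over the finitely many $a$.
\end{proof}

In the next theorem $H$ need not be maximal.

\begin{theorem}\label{wild}
Let $H\subseteq G$ be a $g$-divisible order, let $0\leq\lambda<\mu_0<1$, and let $N\geq0$. Let $A$ be a graded subalgebra of $H\{\mu_0\}^{(r)}$ containing $z$. Then there is a maximal order $U\subseteq H^{(r)}$ in $Q'$ with $U_{\leq N}=A_{\leq N}$, with hull $H$, and with slope $\lambda$. The slope is not attained, so $U$ is not finitely generated. Such orders realise $2^{\aleph_0}$ different Hilbert series.
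\end{theorem}

\begin{proof}
\textit{Step 1: the construction.} Put $A^0=A+H\{\mu_0\}^{(r)}_{>N}$. This is an order in $Q'$ with hull $H$. Let $J$ be the least nonzero graded ideal of $H[g^{-1}]$, and choose a nonzero homogeneous $c\in J\cap A^0$. The subalgebra $Y\subseteq Q'$ generated by $H^{(r)}$, $z^{-1}$ and $c^{-1}$ has countable dimension. Write it as an increasing union of finite dimensional graded subspaces $Y^i$ containing $1$. Choose $\mu_0>\mu_1>\cdots$ with limit $\lambda$, and put $N_0=N$.

Suppose that $A^i\subseteq H\{\mu_i\}^{(r)}$ and $N_i$ have been defined. Choose $M_i\geq0$ such that $Y^i$ lies in degrees between $-M_i$ and $M_i$. Let $\Theta^i$ be the image of $(Y^i+A^i_{\leq2M_i})^{\otimes2}$ in $Q'\otimes_ZQ'$. Apply Lemma~\ref{generic} with $\mu=\mu_{i+1}<\mu_i$. For any sufficiently large $n_i\in r\Z$ with $n_i>\max(N_i,2M_i)$, we obtain $x_i\in H\{\mu_{i+1}\}_{n_i}$ such that
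\begin{equation}\label{small}
v(\theta(x_i))<\mu_i(n_i-2M_i)\quad\text{for all nonzero homogeneous }\theta\in\Theta^i.
\end{equation}
Put $A^{i+1}=A^i\langle x_i\rangle$ and $N_{i+1}=n_i+2M_i$. Finally, let $U=\bigcup A^i$.

By construction $U$ agrees with $A^i$ in degrees less than $n_i$, and it has hull $H$. Taking $\theta=1\otimes1$ in \eqref{small} gives $v(x_i)<\mu_in_i$. Each element of $U$ lies in some $H\{\mu_i\}$, so the slope is $\lambda$ and is not attained. We also see that $x_i\notin A^i$. Hence two constructions that first differ in the choice of $n_i$ give different Hilbert series. There are at least two choices at each stage, so $2^{\aleph_0}$ series occur.

\textit{Step 2: if $y,y'\in Y\setminus zU$ are homogeneous, then $yx_iy'\notin zU$ for some $i$.} Choose $i$ with $y,y'\in Y^i$, and suppose that $yx_iy'\in zU$. The degree of this element is at most $N_{i+1}<2n_i$. So it lies in $zA^{i+1}$, and only words with at most one $x_i$ can contribute. Thus
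$$yx_iy'=\sum_jza_jx_ib_j+za$$
for homogeneous $a_j,b_j,a\in A^i$, with all terms of the same degree. Put $\theta=y\otimes y'-\sum za_j\otimes b_j\in\Theta^i$. Then $\theta(x_i)=za$ lies in $A^i$ and has degree at least $n_i-2M_i$. So $v(\theta(x_i))\geq\mu_i(n_i-2M_i)$, and \eqref{small} forces $\theta=0$.

On the other hand, choose a linear functional on $Q_{\deg y}$ which is $1$ on $y$ and vanishes on $(zU)_{\deg y}$. Extend it $Z$-linearly to $\varphi:Q'\to Z$, using zero in degrees not congruent to $\deg y$ modulo $\deg z$. Then $\varphi(U)\subseteq\Bbbk[z]$, because $\varphi$ kills $U$ in degrees below $\deg y$. Construct $\varphi'$ from $y'$ in the same way. Now $(\varphi\otimes\varphi')(\theta)\in1+z\Bbbk[z]$, so $\theta\neq0$. This is a contradiction.

\textit{Step 3: maximality.} Let $U'\supseteq U$ be an order in $Q'$ with $aU'b\subseteq U$, where $a,b\in U$ are nonzero and homogeneous. The ideals $UaU[g^{\pm1}]$ and $UbU[g^{\pm1}]$ of $H[g^{-1}]$ contain $c$. Hence $z^mc\in UaU\cap UbU$ for some $m$. It follows that $z^{2m}cU'c\subseteq U$, and so $U'\subseteq Y$.

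Suppose there is a homogeneous $y\in U'\setminus U$. Multiplying by powers of $z$ in Step 2 gives the following, for homogeneous $y_1,y_2\in Y$ and integers $j,k$:
$$y_1\notin z^{j+1}U\ \text{ and }\ y_2\notin z^{k+1}U\quad\Longrightarrow\quad y_1x_iy_2\notin z^{j+k+1}U\ \text{ for some }i.$$
Choose $k\geq0$ with $a,b\notin z^{k+1}U$. Apply the implication repeatedly to $a$, then $2k+1$ copies of $y$, then $b$. Each copy of $y$ lowers the exponent by one. We obtain an element
$$a\,x_{i_0}\,y\,x_{i_1}\,y\cdots y\,x_{i_{2k+1}}\,b$$
that is not in $U$. But it lies in $aU'b$, a contradiction. So $U'=U$.
\end{proof}

\begin{cor}\label{dense}
Theorem~\ref{wild intro} holds.
\end{cor}

\begin{proof}
The first assertion is Lemma~\ref{z}. For the rest we may assume $N>\deg z$. Since $\ovl A=\Bbbk$, the algebra generated by $A_{\leq N}$ lies in $G\{\gamma/N\}$. Apply Theorem~\ref{wild} to this algebra, with $H=G$, $\mu_0=\gamma/N$ and $\lambda=0$.
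\end{proof}

\section{Examples}\label{examples}

In this section $G=S$.

\begin{example}
The lattice of level zero gives the maximal orders $S\{\lambda\}$ for $0\leq\lambda<1$. They are noetherian exactly when $\lambda$ is rational. The maximal order $\Bbbk\langle g,gS_1\rangle$ of \cite[Example~7.19]{H}, which falls outside the earlier classification, is $S\{3/4\}$.
\end{example}

To compare virtual blowups with $S$ we need one more known fact. Let $R$ be a cg domain with central element $g$ such that $R/gR\cong B(E,\mathcal H,\sigma)$ and $\deg\mathcal H\geq1$. Then $R$ is a noetherian, Auslander--Gorenstein, Cohen--Macaulay maximal order \cite[Proposition~2.4]{RSS2}. By \cite[Lemma~4.11]{RSS}, it follows that for $y\in Q_\gr(R)$ and a graded right ideal $I$,
\begin{equation}\label{CM}
\GK(R/I)\leq1\ \text{ and }\ yI\subseteq R\quad\Longrightarrow\quad y\in R.
\end{equation}
The same holds on the left. The next result confirms the expectation in \cite[Remark~5.41]{H} that generic virtual blowups lie in $S$.

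\begin{prop}\label{inside}
Let $F$ be a virtual blowup of $S$ at $\bfx$, and let $\Omega$ be the union of the orbits that meet the support of $\bfx$. Suppose that no section of any $\LL^{\otimes m}$, $m\geq1$, has all its zeros in $\Omega$. Then $F\subseteq S$.
\end{prop}

\begin{proof}
Take $K$ as in Theorem~\ref{known}(6), and let $I$ be the hull of the right ideal $KS$. Since $\ovl K\neq0$, Theorem~\ref{known}(1) gives $\ovl K\ehd B(E,\LL(-\bfx),\sigma)$. So $\ovl I\ehd\bigoplus H^0(E,\LL_n(-\bfc))$ for an effective divisor $\bfc$ supported in $\Omega$.

As $S/I$ is $g$-torsionfree, a finite graded free resolution of it reduces to one of $B/\ovl I$. Pass to coherent sheaves on $E$ and take determinants. This shows that $\OO_E(\bfc)$ is a tensor product of sheaves $(\LL^{\sigma^i})^{\pm1}$. Now $\LL^{\sigma^i}\cong\LL(\sigma^{-3i}(q)-q)$ for every $q\in E$. So if $\bfc\neq0$, moving one point of $\bfc$ along its orbit produces the divisor of a section of some $\LL^{\otimes m}$. This is excluded.

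Hence $\bfc=0$, and $\GK(S/I)\leq1$. For $y\in F$ we have $yK\subseteq S$, and so $yI\subseteq S[g^{-1}]\cap S_{(g)}=S$. Now \eqref{CM} gives $y\in S$.
\end{proof}

Some hypothesis on $\Omega$ is needed.

\begin{example}\label{outside}
Choose $p$ such that $\LL\cong\OO_E(p_0+p_1+p_2)$, which is possible because the group $E$ is divisible. Let $\ell\in S_1$ vanish at $p_0,p_1,p_2$. Take level $1$ on the orbit of $p$ and level $0$ elsewhere, and put $R=G(L_3)$. Then $F=\ell R\ell^{-1}$ is a virtual blowup of $S$ at $p_0-p_3+p_4$, and $F\not\subseteq S$.
\end{example}

\begin{proof}
By Lemma~\ref{standard}, $\ovl R=B(E,\LL(-p_3),\sigma)$. So $R$ and $F$ are $g$-divisible maximal orders satisfying \eqref{CM}. Conjugating by $\ovl\ell$ gives $\ovl F=B(E,\LL(-\bfx),\sigma)$, where
$$\bfx=(p_0+p_1+p_2)+p_4-(p_1+p_2+p_3)=p_0-p_3+p_4.$$
The sheaf $\LL(-\bfx)$ has degree 2, so is globally generated, and it is not contained in $\LL$. Thus $\ovl F_1\not\subseteq B_1$ and $F\not\subseteq S$.

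We next find a nonzero ideal of $F$ inside $S$. The entry $\ell_{j+1,j}=\ovl\ell(p_{j+1})$ vanishes modulo $\eps$ exactly for $j\in\{-1,0,1\}$. These indices are distinct modulo 3. Solving for coefficients in decreasing order therefore gives, for each of these $j$, an element
$$\xi_j=\delta_j+\alpha_1\delta_{j-3}+\alpha_2\delta_{j-6}+\cdots\in L_3\quad\text{with}\quad\ell\xi_j=0.$$
Suppose $s\in S_n$ maps all three $\xi_j$ into $L_3$, and $n\geq4$. Then $\ovl s$ vanishes at $p_{n-1},p_n,p_{n+1}$. So $s=s'\ell+gs''$ for some $s',s''\in S$, and $s''$ again maps the $\xi_j$ into $L_3$. By induction, $R\subseteq S\ell+\Bbbk[g]S_{\leq3}$.

The left $R$-module $M=R/(R\cap S\ell)$ is therefore finitely generated over $\Bbbk[g]$. Let $I$ be its annihilator. Then $R/I$ embeds in $\mathrm{End}_{\Bbbk[g]}(M)$, so $I\neq0$. As $I\subseteq S\ell$, the ideal $K=\ell I\ell^{-1}$ of $F$ lies in $S$. Thus $V=F\cap S$ is a $g$-divisible order equivalent to $F$.

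Finally, suppose $V\subseteq V'\subseteq S$ and $aV'b\subseteq V$, with $a,b\in V$ nonzero and homogeneous. Then $(KaK)V'(KbK)\subseteq F$. Since $F\cong R$, Theorem~\ref{known}(4) and \eqref{CM}, applied on both sides, give $V'\subseteq F[g^{-1}]\cap S=V$. So $V$ is a maximal $S$-order, and $F$ is the corresponding virtual blowup.
\end{proof}

\end{document}
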